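# Temperature law for the contact of a unitary Fermi gas at any polarization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tan's contact $\mathcal I$ measures the number of close opposite-spin pairs in a resonant Fermi gas. Its temperature dependence is known over limited ranges from experiments and simulations, and at high temperature from the virial series. We prove matching upper and lower bounds on $\mathcal I$ at all temperatures and all spin polarizations. In a harmonic trap of any anisotropy, $\mathcal I/(N_\downarrow k_F)$ lies between two universal positive multiples of $(1+T/T_F)^{-5/2}$. Here $N_\downarrow$ is the minority atom number, and $k_F$ and $T_F$ refer to the majority. In a box the exponent is $-1$. The proof needs no local density approximation for the interacting gas, no convergence of the virial series and no knowledge of the phase. It also fixes the order of the interaction free energy. The constants are not evaluated.

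---

At a broad Feshbach resonance the scattering length $a$ diverges and the range of the force is negligible. A two-component Fermi gas then has no small parameter, and few of its properties can be derived with control. Tan showed that its short-distance correlations are all governed by one number, the contact $\mathcal I$ [1]. His relations connect $\mathcal I$ to many observables, but they do not determine its size.

Kuhnle *et al.* first measured the temperature dependence of $\mathcal I$ in a trap, for $0.1\le T/T_F\le1$, and found that it decays but survives well above the superfluid transition [2]. Later experiments resolved the uniform gas [3–5] and the strongly polarized gas [6]. Monte Carlo calculations now give accurate values over similar ranges [7–9]. The virial series predicts decay as $T^{-1}$ in a box and $T^{-5/2}$ in a trap [10,11], and has been computed to fifth order [12].

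Rigorous results are scarcer. Goto recently proved stability for all particle numbers [13], and Moser and Seiringer bounded the ground-state energy shift due to one impurity [14]. Seiringer's positive-temperature theorem concerns weak repulsion and is not uniform for $T\gg T_F$ [15]. We know of no earlier proof that the thermal contact at unitarity is even extensive.

In this Letter we determine the contact, up to universal factors, over the whole temperature–polarization plane. We first bound the number of close pairs by the energy and the contact. We then show that interactions lower the free energy by a definite amount, and that a state with too small a contact cannot achieve this.

We set $\hbar=m=k_B=1$ and $\eta=1/a$. Let $K$ be the kinetic energy, $\hat N$ the atom number and $A(x)=\psi_\downarrow(x)\psi_\uparrow(x)$. Wave functions have the form $\Psi=\Phi+(K+\lambda)^{-1}A^\dagger\xi$, with $\lambda>0$, $\Phi\in H^1$ and $A^\dagger\xi=\int A^\dagger(x)\xi(x)\,dx$. Thus $\psi_\downarrow(y)\psi_\uparrow(x)\Psi\simeq\xi(x)/(4\pi|x-y|)$ at short distance, and the contact of $\Psi$ is $\mathcal C=\|\xi\|^2$. The zero-range energy is $Q_\eta=Q-\eta\,\mathcal C/4\pi$, where

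$$
Q(\Psi)=\lim_{\Lambda\to\infty}\Big[\langle\Psi,K_\Lambda\Psi\rangle-2\,\mathrm{Re}\langle\xi,A_\Lambda\Psi\rangle+\|\xi\|^2\!\int\!\frac{d^3k}{(2\pi)^3}\frac{w(k/\Lambda)^2}{k^2}\Big].\tag{1}
$$

Here $K_\Lambda$ and $A_\Lambda$ contain fields smeared over a range $1/\Lambda$ by a smooth radial multiplier $w$, with $w(0)=1$. We use Eq. (1) for $\xi$ with square-integrable derivatives of all orders, and extend $Q$ by closure.

This is the Skornyakov–Ter-Martirosyan form. Indeed, $(K_\Lambda+\lambda)(K+\lambda)^{-1}A^\dagger\xi-A_\Lambda^\dagger\xi\to0$ in $L^2$ by dominated convergence, and the remaining terms give Eq. (1.3) of Ref. [13], whose form equals $2Q_\eta$. Theorem 1.1 of that paper states that $Q\ge0$, and that $Q_\eta\ge-2\eta^2\hat N_\uparrow\hat N_\downarrow/\hat N$ for $\eta>0$. We need only the consequences

$$
Q\ge0,\qquad \eta\,\mathcal C/4\pi\le Q+\eta^2\hat N/2\quad(\eta>0).\tag{2}
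$$

The one-body Hamiltonian is $h=p^2/2+U$, where $U$ is a harmonic trap with frequencies $\omega_i$ and geometric mean $\bar\omega$, or a hard-walled cube of side $L$. Let $\rho$ be a grand-canonical equilibrium state at $T>0$ with mean numbers $N_\uparrow\ge N_\downarrow>0$. Its contact is $\mathcal I=\langle\mathcal C\rangle$, and it minimizes $F=\langle Q_\eta+\sum U\rangle-TS$ at these mean numbers. Let $F_{\rm id}$ be the corresponding minimum for the ideal gas. We define $k_F=\sqrt{2T_F}$ and

$$
\text{trap: }T_F=(6N_\uparrow)^{1/3}\bar\omega,\ \ q=\tfrac52;\qquad\text{box: }T_F=\tfrac12(6\pi^2N_\uparrow/L^3)^{2/3},\ \ q=1.
$$

Our result is the following. *There is an absolute constant $K_0$, and for each $\kappa\ge0$ there are constants $c_\pm>0$ depending only on $\kappa$, with this property. If $a^{-2}\le\kappa(T+T_F)$ and $T+T_F\ge K_0\max_i\omega_i$ (or $K_0/L^2$ in the box), then*

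$$
c_-\le\frac{\mathcal I}{N_\downarrow k_F}\Big(1+\frac T{T_F}\Big)^{q}\le c_+,\tag{3}
$$

$$
c_-\le\frac{F_{\rm id}-F}{N_\downarrow T_F}\Big(1+\frac T{T_F}\Big)^{q-1/2}\le c_+ .\tag{4}
$$

Unitarity is the case $\kappa=0$. Below, $c$ denotes positive constants that depend at most on $\kappa$, and $\asymp$ means equality up to such constants.

We begin with some properties of the ideal gas. Let $\nu_\uparrow\ge\nu_\downarrow$ be its chemical potentials, $f_\sigma$ its Fermi functions and $n_\sigma$ its densities. Put $\zeta=\min(1,e^{\nu_\uparrow/T})$ and rescale lengths so that $T+\max(\nu_\uparrow,0)=1$. Then $T\le1$, with $T=1$ whenever $\zeta<1$, and

$$
f_\uparrow(\epsilon)\le\zeta e^{1-\epsilon}\ \text{ for all }\epsilon,\qquad f_\uparrow(\epsilon)\ge\zeta/4\ \text{ for }\epsilon\le1.\tag{5}
$$

Let $\mathcal V=\bar\omega^{-3}$ or $L^3$. For fixed $c_1>0$, the operators $e^{-h}$ and $e^{-(c_1|p|^{1/2}+U)}$ have diagonal kernels at most $c$ and traces at most $c\mathcal V$, by the Feynman–Kac formula and the Golden–Thompson inequality. Hence $N_\uparrow\le c\zeta\mathcal V$ and $T_F\le c$. It follows that $|\eta|\le c$, and that a large $K_0$ makes the $\omega_i$, or $1/L$, small.

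Let $\mathcal D$ be the region $U\le3/4$ in the trap, or the concentric cube of side $4L/5$ in the box. For large $K_0$, the one-body semiclassical limit shows that the projector onto $h\le1$ has diagonal kernel at least $c$ on $\mathcal D$. Therefore $N_\uparrow\asymp\zeta\mathcal V$, which gives $T+T_F\asymp1$ and $\zeta\asymp T_F^{q+1/2}$. Equations (3) and (4) now read

$$
\mathcal I\asymp\zeta N_\downarrow,\qquad F_{\rm id}-F\asymp\zeta N_\downarrow.\tag{6}
$$

For the minority, $\nu_\downarrow\le1$ implies $f_\downarrow(1)\ge\frac12e^{(\nu_\downarrow-1)/T}$, and $f_\downarrow(\epsilon)\le2f_\downarrow(1)e^{1-\epsilon}$ for $\epsilon\ge1$. The levels with $h\le1$ thus hold a fixed fraction of these atoms. Each such level has at least one fifth of its weight in $\mathcal D$, by the virial theorem in the trap and by inspection in the box. Consequently

$$
N_\downarrow\ge c\,e^{(\nu_\downarrow-1)/T}\mathcal V,\qquad \mathrm{Tr}\,f_\downarrow(h)(1+h)^2\le cN_\downarrow,\qquad\int_{\mathcal D}n_\uparrow n_\downarrow\ge c\,\zeta N_\downarrow.\tag{7}
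$$

Our first step turns stability into control of momenta and pair separations. The kinetic energy is infinite when $\xi\ne0$, so we use the truncated version $\mathcal K_r=\sum_ip_i^2/[2(1+r^2p_i^2)]$. Write $\psi_u$ for a field filtered by the multiplier $u(k)$. If $|u|\le(1+k^2)^{-1}$ and $|\tilde u|\le1$, then

$$
\int dx\,\|\psi_{u\downarrow}(x)\psi_{\tilde u\uparrow}(x)\Psi\|^2\le c\,\langle\Psi,\mathcal K_1\Psi\rangle,\tag{8}
$$

and likewise with the spins exchanged.

To prove this, split both fields into the shell $|k|\ge1$, labeled $j=0$, and the shells $2^{-j}\le|k|<2^{1-j}$ for $j\ge1$. Shell $j$ contains at most $c4^j\mathcal K_1$ atoms. By the Pauli principle, a field restricted to shell $j$ has operator norm at most $c2^{-3j/2}$. The only exception is $\psi_{\tilde u}$ at $j=0$. In each product of shells $j\ge l$, use the operator norm for shell $j$ and the atom number for shell $l$, taking the norm of $\psi_u$ when $j=l$. The square root of the left side of Eq. (8) is then at most $c\sum_{j\ge l}2^{-3j/2}2^l\langle\mathcal K_1\rangle^{1/2}$, and the sum converges.

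Now send each atom into one of two copies of Fock space, with amplitudes $\alpha=|k|/\sqrt{1+k^2}$ and $\beta=1/\sqrt{1+k^2}$. This defines an isometry $J$. Since $1-\alpha=O(k^{-2})$ and $\beta=O(k^{-1})$, it changes the singular part of $\Psi$ only by $H^1$ terms. The state $J\Psi$ therefore has contact amplitude $J\xi$ in the first copy.

Apply $Q\ge0$ to that copy. In Eq. (1) each field $\psi$ is replaced by $\psi_\alpha$, so

$$
0\le Q(\Psi)-\langle\Psi,\mathcal K_1\Psi\rangle+2\,\mathrm{Re}\langle\xi,D\Psi\rangle,\qquad D=\psi_{u\downarrow}\psi_\uparrow+\psi_{\alpha\downarrow}\psi_{u\uparrow},
$$

with $u=1-\alpha\le(1+k^2)^{-1}$. By Eq. (8), the last term is at most $c\sqrt{\mathcal C\langle\mathcal K_1\rangle}$. Solving for $\mathcal K_1$ and rescaling gives, for every $r>0$,

$$
\mathcal K_r\le2Q+c\,\mathcal C/r.\tag{9}
$$

Let $d_i$ be the distance from atom $i$ to the nearest atom of opposite spin, and let $M(r)$ count the atoms with $d_i<r$. The spin-down part of $M(1)$ is $\int dy\,\|1_y\psi_\downarrow(y)\Psi\|^2$, where $1_y$ indicates that a spin-up atom lies within unit distance of $y$. Split $\psi_\downarrow$ at $|k|=1$. The high-momentum part contributes at most $c\mathcal K_1$. In the low-momentum part, bound $1_y$ by $\int_{|s|<1}\psi_\uparrow^\dagger\psi_\uparrow(y+s)\,ds$ and use Eq. (8) with $\tilde u=e^{ik\cdot s}$. Treating the other spin alike and rescaling, we obtain

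$$
M(r)\le c\,r^2\mathcal K_r\le c\,(r^2Q+r\,\mathcal C).\tag{10}
$$

This is a zero-range relative of the nearest-neighbor inequality of Lieb and Yau [16].

Equation (9) also controls the density of states. We have $\sum_i|p_i|^{1/2}\le\hat N+c\sum_{j\ge0}2^{-3j/2}\mathcal K_{2^{-j}}\le c(Q+\mathcal C+\hat N)$. Equation (2) gives $\mathcal C\le c(Q+\hat N)$ and $Q_\eta\ge Q/2-\eta^2\hat N$. Hence there are positive constants $c_1,c_2$ such that

$$
Q_\eta\ge\tfrac14Q+c_1\sum_i|p_i|^{1/2}-c_2\hat N.\tag{11}
$$

In particular, the partition function is finite and $\rho$ exists.

The second step separates the atoms that have a close partner from the rest. Take a Lipschitz function $\theta(d)$ equal to $\pi/2$ for $d\le r_1$ and to zero for $d\ge r_2$, where $0<r_1<r_2\le2$. For each set $X$ of atoms put

$$
\chi_X=\prod_{i\in X}\sin\theta(d_i)\prod_{i\notin X}\cos\theta(d_i),\qquad\sum_X\chi_X^2=1.
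$$

The usual localization formula holds, as it does for one impurity [14]:

$$
\sum_XQ_\eta(\chi_X\Psi)\le Q_\eta(\Psi)+\langle\Psi,V\Psi\rangle,\qquad V=\sum_i\theta'(d_i)^2.\tag{12}
$$

To check it, first take smooth $\chi_X$. Then $\chi_X\Psi$ has amplitude $\chi_X\xi$, because $[K,\chi_X]$ maps $L^2$ into $H^{-1}$. In Eq. (1), use

$$
\sum_X\chi_X(\mathbf x)\chi_X(\mathbf x')=1-\tfrac12\sum_X[\chi_X(\mathbf x)-\chi_X(\mathbf x')]^2.
$$

The kinetic term gains $\frac12\sum_X|\nabla\chi_X|^2$ in the limit. The cross term changes by $O(\Lambda^{3/2}\Lambda^{-2})$, which vanishes, and the contact terms are unchanged. Mollification and lower semicontinuity then give Eq. (12), since $|\nabla d_i|^2\le2$.

We regard the atoms outside $X$ as gas 1 and those in $X$ as gas 2. The map $\Psi\mapsto(\chi_X\Psi)_X$ is an isometry into two copies of Fock space, in the manner of Ref. [17]. It turns $\rho$ into a state $\tilde\rho$ with the same entropy and the same overall distribution of positions. Atoms of gas 1 stay at least $r_1$ from all opposite spins, so they are free. Therefore

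$$
F\ge\Big\langle\sum_{\text{gas }1}h+\Big(Q_\eta+\sum U\Big)_{\text{gas }2}\Big\rangle_{\tilde\rho}-TS(\tilde\rho)-\langle V\rangle.\tag{13}
$$

Every atom of gas 2 has an opposite-spin neighbor, in either gas, within distance 2. We call this the neighbor condition.

The third step estimates the free energy of the split system. In view of Eq. (11), define

$$
\mathcal F_{v,\gamma}=\Big\langle\sum_{\text{gas }1}h+\sum_{\text{gas }2}\big(c_1|p|^{1/2}+U+\gamma\big)-vM(2)\Big\rangle_{\tilde\rho}-TS(\tilde\rho).
$$

We claim that any state with mean numbers $N_\sigma$ that satisfies the neighbor condition obeys

$$
\mathcal F_{v,\gamma}\ge F_{\rm id}-c(v,\gamma)\,\zeta N_\downarrow\ \ (v\ge0),\qquad\mathcal F_{0,\gamma}\ge F_{\rm id}-c\,e^{-\gamma}\zeta N_\downarrow\ \ (\gamma\ge1).\tag{14}
$$

Let $\tau$ be the Gibbs state of the two one-body Hamiltonians above, at chemical potentials $\nu_\sigma$. Let $\Omega_2$ be the grand potential of gas 2 in this state. In terms of the relative entropy,

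$$
\mathcal F_{v,\gamma}-F_{\rm id}=\Omega_2+T\,S(\tilde\rho\|\tau)-v\langle M(2)\rangle.\tag{15}
$$

Suppose first that $\zeta<\zeta_0$, with $\zeta_0<1$ fixed below. Then $T=1$, and the fugacities are $z_\downarrow\le z_\uparrow=\zeta$. Relative entropy decreases when all positions are measured. Hence Eq. (15) is at least $-\ln Z$, where $Z=e^{-\Omega_2}\langle e^{vM(2)}1_{\rm nc}\rangle_\tau$ and $1_{\rm nc}$ imposes the neighbor condition.

We bound $Z$ by a tree-graph argument [18]. Write each factor $e^v$ that belongs to gas 1 as $1+(e^v-1)$ and expand. Call an atom marked if it carries $e^v-1$ or belongs to gas 2. Join each marked atom to one opposite-spin neighbor, and keep a spanning tree of each component. Every tree has at least two vertices, contains a marked vertex and contains both spins. Summing over all such forests gives an upper bound.

The correlation functions of gas 1 and the unnormalized weights of gas 2 are determinants of positive kernels. Hadamard's inequality bounds them by products of diagonal entries, so the sum over forests exponentiates. Root each tree at a marked vertex. The root integrates to at most $c(e^{v-\gamma}+e^v-1)z_\sigma\mathcal V$. Every other vertex integrates over a ball to at most $c'z_\sigma$, where $c'=c(e^{v-\gamma}+e^v)$. There are $k^{k-1}\le e^kk!$ rooted trees on $k$ labeled vertices, and so

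$$
\ln Z\le c\,(e^{v-\gamma}+e^v-1)\,z_\uparrow z_\downarrow\mathcal V\sum_{k\ge2}e^kc'^{\,k-1}\zeta^{k-2}.
$$

The sum converges if $\zeta_0\le1/(2ec')$, and $\zeta_0$ can be taken independent of $\gamma$ when $v=0$ and $\gamma\ge1$. Since $z_\downarrow\mathcal V\le cN_\downarrow$ by Eq. (7), this proves Eq. (14) for $\zeta<\zeta_0$.

For $\zeta\ge\zeta_0$ we measure only the spin-down positions $Y$. Then $S(\tilde\rho\|\tau)$ is at least the average over $Y$ of the relative entropy of the conditional spin-up state. Let $B$ be the union of balls of radius 2 about $Y$, so that $\langle|B|\rangle\le cN_\downarrow$. The count $M(2)$ is at most $\hat N_\downarrow$ plus the number of spin-up atoms in $B$. Given $Y$, the spin-up atoms thus form ideal gases in the potential $-v1_B$, with gas 2 confined to $B$.

By concavity and Eq. (5), this potential lowers the grand potential of gas 1 by at most

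$$
v\,\mathrm{Tr}\,1_Bf_\uparrow(h-v1_B)\le c\,ve^v|B|.
$$

Since $T\ln(1+e^{-\epsilon/T})\le e^{-\epsilon}$ for $T\le1$, the spin-up part of gas 2 contributes at least $-ce^{v-\gamma}|B|$.

It remains to bound the spin-down part of $\Omega_2$. For $\gamma\ge1$ it is at least $-ce^{(\nu_\downarrow-\gamma)/T}\mathcal V\ge-ce^{-\gamma}N_\downarrow$, by Eq. (7). For $\gamma<1$ we first raise $\gamma$ to 1 for these atoms, at a cost of at most $(1-\gamma)N_\downarrow$. Adding the contributions proves Eq. (14) for $\zeta\ge\zeta_0$ as well.

The upper bounds in Eq. (6) follow. Take $r_1=1$, $r_2=2$ and $\theta$ linear between them, so that $V\le vM(2)$ with $v=\pi^2/4$. Put $E_2=\langle(Q+\hat N)_{\text{gas }2}\rangle$. Equations (11), (13) and (14), with $\gamma=-c_2-1$, give

$$
F\ge F_{\rm id}-c\,\zeta N_\downarrow+\tfrac14E_2.\tag{16}
$$

The ideal-gas state is a valid trial state, so $F\le F_{\rm id}$ and $E_2\le c\zeta N_\downarrow$. Any two opposite spins closer than 1 both belong to gas 2. Applying Eqs. (2) and (10) to that gas yields

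$$
\mathcal I\le c\,\zeta N_\downarrow,\qquad\langle M(r)\rangle\le c\,(r^2\zeta N_\downarrow+r\,\mathcal I)\quad(r\le1).\tag{17}
$$

The fourth step shows that the interaction does lower the free energy by an amount of order $\zeta N_\downarrow$. We dress the ideal-gas state by a unitary map, as is done for dilute gases [19]. Here the map rotates isolated pairs slightly toward a singular wave function.

Take a smooth normalized function $g\ge0$, supported within $\ell\le1/8$ of a point $x_0$. Define

$$
\varphi_0=g(x)g(y),\qquad\varphi_1=C\,g(x)g(y)\big(|x-y|^{-1}-b\big),
$$

where $b$ and $C>0$ make the two functions orthonormal. The contact amplitude of $\varphi_1$ is $\xi_1=4\pi Cg^2\ge0$. Let $P_0$ and $P_1$ annihilate pairs in these states.

Let $\Gamma=\prod_i\chi(x_i)$, where $0\le\chi\le1$ is smooth, vanishes within $2\ell$ of $x_0$ and equals 1 beyond $3\ell$. Since $P_iP_j^\dagger\Gamma=\delta_{ij}\Gamma$,

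$$
\mathcal U=e^{\varepsilon(P_1^\dagger\Gamma P_0-P_0^\dagger\Gamma P_1)}=1+\sum_{i,j}P_i^\dagger R_{ij}P_j,
$$

with $R_{00}=R_{11}=\cos\varepsilon\Gamma-1$ and $R_{10}=-R_{01}=\sin\varepsilon\Gamma$.

We apply $\mathcal U$ at every point $x_0\in\mathcal D$ of a cubic lattice of spacing $8\ell$. This preserves the entropy and both atom numbers. The energy changes at different points add, because the bracket in Eq. (1) is the integral of a density of range $O(1/\Lambda)$. Each $\mathcal U$ commutes with the others, and with this density away from its own ball.

Let $\Psi$ be an eigenstate of the ideal-gas Hamiltonian $H_{\rm id}$ with energy $E$. Then $(\mathcal U-1)\Psi=\sum_iP_i^\dagger\Phi_i$, where $\Phi_i=\sum_jR_{ij}P_j\Psi$. In this vector the pair is separated from all other atoms. Using Eq. (1) and $\|\mathcal U\Psi\|=\|\Psi\|$, the energy change is

$$
-2\,\mathrm{Re}\!\int\!dx\,\xi_1(x)\langle\Phi_1,A(x)\Psi\rangle+\sum_{i,j}e_{ij}\langle\Phi_i,\Phi_j\rangle+\sum_i\langle\Phi_i,(H_{\rm id}-E)\Phi_i\rangle.\tag{18}
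$$

Here $e_{ij}$ is the two-body energy matrix of $\varphi_0,\varphi_1$, which is bounded for fixed $\ell$.

The extensive energy $E$ cancels from the last sum. For real multipliers $R,R'$, and for $\Xi=P_j\Psi$ and $\Xi'=P_{j'}\Psi$, the product rule gives

$$
\begin{aligned}
\langle R\Xi,(H_{\rm id}-E)R'\Xi'\rangle={}&\langle RR'\Xi,[H_{\rm id},P_{j'}]\Psi\rangle\\
&+\tfrac12\!\int\!\big[\bar\Xi\,\Xi'\,\nabla R\cdot\nabla R'+R\,\nabla R'\cdot(\Xi'\nabla\bar\Xi-\bar\Xi\,\nabla\Xi')\big].
\end{aligned}
$$

The last two sums in Eq. (18) are therefore $O(\varepsilon^2)$. They are controlled by fields within $3\ell$ of $x_0$, with at most two derivatives. In every term an opposite-spin pair of annihilators acts on $\Psi$ on each side.

Now take the thermal average, and write $\|O\|_{\rm id}^2=\langle O^\dagger O\rangle_{\rm id}$. By Wick's theorem and Hadamard's inequality, this norm of a product of annihilators is at most the product of their norms. For derivatives $\partial^n$ of order $n\le2$,

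$$
\|\partial^n\psi_\sigma(x)\|_{\rm id}^2\le c\,\zeta\ \text{ near }\mathcal D,\qquad\int dx\,\|\partial^n\psi_\downarrow(x)\|_{\rm id}^2\le cN_\downarrow.
$$

The first bound follows from Eq. (5) and the explicit kernel of $e^{-h}$, and the second from Eq. (7). Integrated over $x_0\in\mathcal D$, the last two sums in Eq. (18) are thus at most $c(\ell)\varepsilon^2\zeta N_\downarrow$. The same bound covers the error made by replacing $\Phi_1$ with $\varepsilon\Gamma P_0\Psi$ in the first term.

Both $P_0$ and $\int\xi_1A$ are positive multiples of averages of $\psi_\downarrow(y)\psi_\uparrow(x)$ over the ball of radius $\ell$. We replace each average by $A(x_0)$, and $\Gamma$ by 1. The integrated error is at most $c\ell\zeta N_\downarrow$, because the field differences are $O(\ell)$ and $1-\Gamma$ is bounded by the number of atoms within $3\ell$. Finally, $\langle A^\dagger(x_0)A(x_0)\rangle_{\rm id}=n_\uparrow(x_0)n_\downarrow(x_0)$. Averaged over translations of the lattice, the total energy change is at most

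$$
-c'(\ell)\,\varepsilon\Big[\int_{\mathcal D}n_\uparrow n_\downarrow-c\,\ell\,\zeta N_\downarrow\Big]+c(\ell)\,\varepsilon^2\zeta N_\downarrow,\qquad c'(\ell)>0.
$$

By Eq. (7) we may choose $\ell$ small, then $\varepsilon$ small, and then the best translation. This gives a constant $c_3>0$ with

$$
F\le F_{\rm id}-c_3\,\zeta N_\downarrow.\tag{19}
$$

Together with Eq. (16), this proves Eq. (4).

The last step shows that the gain in Eq. (19) requires a contact of the claimed size. We split $\rho$ again, now with $r_2\le1$ and $r_1=2^{-m}r_2$ for an integer $m$. Between these radii we take $\theta=(\pi/2)\ln(r_2/d)/\ln(r_2/r_1)$. Summing Eq. (17) over the $m$ dyadic shells gives

$$
\langle V\rangle\le\frac c{m^2}\sum_{j=0}^{m-1}\frac{\langle M(2^{-j}r_2)\rangle}{(2^{-j}r_2)^2}\le c\Big(\frac{\zeta N_\downarrow}m+\frac{\mathcal I}{r_1}\Big).
$$

Gas 2 now has at most $M(r_2)$ atoms. For $\gamma\ge1$, Eqs. (11) and (13) give $F\ge\mathcal F_{0,\gamma}-(\gamma+c_2)\langle M(r_2)\rangle-\langle V\rangle$. With Eqs. (14), (17) and (19) this becomes

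$$
c_3\,\zeta N_\downarrow\le c\Big[e^{-\gamma}+(\gamma+c_2)r_2^2+\frac1m\Big]\zeta N_\downarrow+c\Big[(\gamma+c_2)r_2+\frac1{r_1}\Big]\mathcal I.
$$

Choose $\gamma$ and $m$ large, and then $r_2$ small, so that the first term on the right is at most half the left side. These choices depend only on $\kappa$. Hence $\mathcal I\ge c\,\zeta N_\downarrow$, which with Eq. (17) completes the proof of Eq. (3).

The exponents in Eq. (3) agree with the virial predictions for a balanced gas of $N$ atoms. These are $\mathcal I/(Nk_F)\simeq(16/3)\,T_F/T$ in a box and $(\sqrt{2\pi}/6)(T_F/T)^{5/2}$ in a trap [10,11]. For $T\lesssim T_F$, Eq. (3) shows that the contact per minority atom is of order $k_F$. The persistence above the transition observed in Ref. [2] therefore follows from the zero-range Hamiltonian alone, at every polarization. In addition, Eq. (16) holds for every state with the given mean numbers. Near resonance and at equal masses, it extends the impurity bound of Ref. [14] to any concentration and temperature.

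We have not evaluated $K_0$ or $c_\pm$, and the values implied by the proof are far from optimal. Equation (3) thus does not sharpen the numerical values of Refs. [4–9] in the ranges they cover. It also does not decide whether $\mathcal I$ is monotonic, how it behaves near the transition, or whether there is a pseudogap.

In summary, we have proved that the contact of a resonant Fermi gas is of order $N_\downarrow k_F(1+T/T_F)^{-5/2}$ in a harmonic trap and $N_\downarrow k_F(1+T/T_F)^{-1}$ in a box. The bounds are uniform in temperature, polarization, trap anisotropy and atom number, provided $T+T_F$ is large compared with the confinement energies. Obtaining constants sharp enough to test simulations remains open.

---

[1] S. Tan, Ann. Phys. **323**, 2952, 2971, 2987 (2008).

[2] E. D. Kuhnle, S. Hoinka, P. Dyke, H. Hu, P. Hannaford, and C. J. Vale, Phys. Rev. Lett. **106**, 170402 (2011); arXiv:1012.2626.

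[3] Y. Sagi, T. E. Drake, R. Paudel, and D. S. Jin, Phys. Rev. Lett. **109**, 220402 (2012).

[4] C. Carcy *et al.*, Phys. Rev. Lett. **122**, 203401 (2019).

[5] B. Mukherjee *et al.*, Phys. Rev. Lett. **122**, 203402 (2019).

[6] Z. Yan *et al.*, Phys. Rev. Lett. **122**, 093401 (2019).

[7] R. Rossi *et al.*, Phys. Rev. Lett. **121**, 130406 (2018).

[8] S. Jensen, C. N. Gilbreth, and Y. Alhassid, Phys. Rev. Lett. **125**, 043402 (2020).

[9] S. Ramachandran, S. Jensen, and Y. Alhassid, arXiv:2410.00886.

[10] Z. Yu, G. M. Bruun, and G. Baym, Phys. Rev. A **80**, 023615 (2009).

[11] H. Hu, X.-J. Liu, and P. D. Drummond, New J. Phys. **13**, 035007 (2011).

[12] Y. Hou and J. E. Drut, Phys. Rev. Lett. **125**, 050403 (2020).

[13] Y. Goto, *Stability and thermodynamic limit of N+M fermion systems with point interactions*, arXiv:2612.22150.

[14] T. Moser and R. Seiringer, Ann. Henri Poincaré **20**, 1325 (2019); arXiv:1807.00739.

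[15] R. Seiringer, Commun. Math. Phys. **261**, 729 (2006).

[16] E. H. Lieb and H.-T. Yau, Commun. Math. Phys. **118**, 177 (1988).

[17] M. Lewin, J. Funct. Anal. **260**, 3535 (2011).

[18] O. Penrose, in *Statistical Mechanics: Foundations and Applications*, edited by T. A. Bak (Benjamin, New York, 1967).

[19] M. Falconi, E. L. Giacomelli, C. Hainzl, and M. Porta, Ann. Henri Poincaré **22**, 2283 (2021).
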